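\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theodefi}[theo]{Theorem-Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tw}{\widetilde{\omega}}

\title{\textbf{Cleftness of projective representations for locally compact quantum groups and the classification of Galois objects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

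\begin{document}
\maketitle

\begin{abstract}
We prove that every action of a strongly amenable unimodular locally compact quantum group $\G$ on $\B(H)$ is inner, so that it comes from a measurable $2$-cocycle. This extends the theorem of De Commer, Martos and Nest for compact quantum groups, and neither hypothesis can be omitted. Unimodularity may be replaced by the assumption that $\G$ is a Kac algebra, or that $L^\infty(\G)$ is properly infinite. No amenability or unimodularity is needed if $L^\infty(\G)$ is a factor, if it is properly infinite without type II summand, or if $\G$ has a compact open subgroup which is not of Kac type. As an application, every Galois object for a second countable locally compact group is given by a dual unitary $2$-cocycle. This answers a question of Bieliavsky, Gayral, Neshveyev and Tuset.
\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

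Suppose that a second countable locally compact group $G$ acts on $\B(H)$. Every automorphism of $\B(H)$ is inner, and a Borel choice of implementing unitaries turns the action into a representation of $G$ twisted by a Borel $2$-cocycle. A locally compact quantum group $\G$ has no points at which to make this choice. An action $\alpha:\B(H)\to L^\infty(\G)\vt\B(H)$ is still called a \emph{projective representation}, but it need not be implemented by a unitary in $L^\infty(\G)\vt\B(H)$. When it is, $\alpha$ is called \emph{cleft}, and it then comes from a measurable $2$-cocycle on $\G$.

Projective representations in this sense were introduced by K. De Commer \cite{DC1,DC2}. The monoidal equivalences of J. Bichon, A. De Rijdt and S. Vaes \cite{BRV} give non-cleft examples for discrete quantum groups. The compact case was left open in \cite{DC3} and settled by K. De Commer, R. Martos and R. Nest: all projective representations of a compact quantum group are cleft \cite[Theorem 3.1.15]{DMN}. Their proof uses a decomposition into irreducibles, an invariant normal state on $\B(H)$, and the finite dimensionality of irreducibles in the Kac case. None of these is available without compactness.

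Our main result, Theorem \ref{theo.main}, says that two consequences of compactness suffice. Call $\G$ \emph{strongly amenable} if its dual is coamenable. Then \emph{all projective representations of a strongly amenable unimodular locally compact quantum group are cleft}. This class contains all compact quantum groups and the duals of all locally compact groups. The two hypotheses have separate roles. For a minimal projection $e\in\B(H)$, cleftness amounts to the equivalence of $\alpha(e)$ and $1\otimes e$. We show that strong amenability gives $1\otimes e\precsim\alpha(e)$, and that unimodularity gives $\alpha(e)\precsim 1\otimes e$. The second comparison also holds for Kac algebras and whenever $L^\infty(\G)$ is properly infinite. Each comparison can fail without its hypothesis. See Sections \ref{sec.main} and \ref{sec.example}.

The reduction to a comparison of projections is taken from \cite{DMN}. So is the idea of splitting the standard implementation of $\alpha$ into two factors, which is done for cleft actions in \cite[Lemma 3.2.3]{DMN}. We split it without knowing that $\alpha$ is cleft, and deduce a lower and an upper bound for the traces of $\alpha(e)$. For discrete quantum groups these are the familiar bounds for the dimensions of a fibre functor, by the norm of the character and by the quantum dimension \cite{BRV,NT}. See Section \ref{sec.estimates}. To apply the upper bound, we prove that a unimodular quantum group with a normal tracial state has a tracial Haar weight. See Section \ref{sec.traces}.

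Using the upper bound for the quantum group obtained by reflecting $\G$ across $\alpha$, together with the main theorem, we then prove cleftness in three situations where $\G$ need not be amenable. They include the Drinfeld double of any compact quantum group which is not of Kac type. See Section \ref{sec.nonamen}.

The main theorem also has a consequence for ordinary groups. M. Landstad \cite{Lan} and A. Wassermann \cite{Was} classified the ergodic actions of full multiplicity of a compact group by dual $2$-cocycles. For a locally compact group $G$ the corresponding actions are the \emph{Galois objects}. P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset asked whether every Galois object of the form $(\B(H),\Ad\,\pi)$ comes from a dual unitary $2$-cocycle \cite[after Corollary 2.8]{BGNT}. They proved this when $\pi$ is a genuine representation, and further families are treated by explicit constructions in \cite{GM,BGNT2}. In Section \ref{sec.Galois} we prove it for all Galois objects of all second countable locally compact groups.

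\section{\textsc{Preliminaries}}

\subsection{Conventions and notations}

Hilbert spaces and preduals of von Neumann algebras are separable. In particular, quantum groups are second countable. We use leg numbering, and write $\sim$ and $\precsim$ for Murray--von Neumann equivalence and subequivalence. Our references for von Neumann algebras are \cite{Tak}.

A \emph{trace} is normal and semifinite, but not necessarily faithful. A trace on a corner $pNp$, where $p$ has central support $1$, extends uniquely to $N$. In particular, the traces on $M\vt\B(H)$ are the weights $\tw:=\omega\otimes\Tr$ with $\omega$ a trace on $M$. Normal tracial functionals vanish on properly infinite summands, and a von Neumann algebra is properly infinite exactly when it has no normal tracial state.

\begin{lem}\label{lem.compare}
Let $p,q$ be projections in a von Neumann algebra $N$, with $p$ of central support $1$. If $\theta(q)\le\theta(p)$ for every trace $\theta$ on $N$ with $\theta(p)<\infty$, then $q\precsim p$.
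\end{lem}

\begin{proof}
Cutting by central projections, we may assume that $p$ is properly infinite or finite. In the first case $p\sim1$, since $N$ is $\sigma$-finite. In the second case, suppose that $q\not\precsim p$. The comparison theorem gives a central projection $z\ne0$ and a projection $r\le zq$ with $zp\sim r\ne zq$. A faithful normal tracial state on $zpNp$ extends to a trace $\theta$ on $N$ with support $z$. Then $\theta(q)=1+\theta(zq-r)>1=\theta(p)$, a contradiction.
\end{proof}

\subsection{Locally compact quantum groups}\label{sec.lcqg}

Let $\G$ be a locally compact quantum group \cite{KV1,KV2}. We write $M=L^\infty(\G)$, $\Delta$ for the coproduct, $\varphi$ for the left Haar weight and $\sigma$ for its modular group. The modular element is $\delta$ and the antipode is $S=R\tau_{-i/2}$, where $R$ is the unitary antipode and $\tau$ the scaling group. Objects of the dual carry a hat. We use the following facts from \cite{KV1,KV2}.

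\begin{enumerate}[(Q1)]
\item There are unitaries $W\in M\vt\widehat M$ and $V\in\widehat M'\vt M$ with $\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*$ and $(id\otimes\widehat\Delta)(W)=W_{13}W_{12}$. The map $\lambda(\mu)=(\mu\otimes id)(W)$ is an injective homomorphism from the convolution algebra $M_*$ into $\widehat M$.
\item We have $R(x)=\widehat Jx^*\widehat J$, $R\tau_t=\tau_tR$ and $R\sigma_{-t}R=\Ad(\delta^{it})\circ\sigma_t$.
\item The set $\mathcal I$ of all $\mu\in M_*$ such that $|\mu(x^*)|^2\le C\varphi(x^*x)$ for some $C>0$ and all $x\in M$ is norm dense in $M_*$. For $\mu\in\mathcal I$ we have $\widehat\varphi(\lambda(\mu)^*\lambda(\mu))<\infty$.
\item We have $\widehat\tau_t(\lambda(\mu))=\lambda(\mu\circ\tau_{-t})$ and $\widehat\sigma_t(\lambda(\mu))=\lambda\big(\mu(\delta^{-it}\tau_{-t}(\,\cdot\,))\big)$.
\item If $x\in M_+$, $\varphi(x)<\infty$ and $\xi\in D(\delta^{1/2})$, then $\varphi\big((id\otimes\omega_{\xi,\xi})\Delta(x)\big)=\varphi(x)\|\delta^{1/2}\xi\|^2$.
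\end{enumerate}

A \emph{representation} of $\G$ is a unitary $X\in M\vt\B(K)$ with $(\Delta\otimes id)(X)=X_{13}X_{23}$. By (Q1), this identity can be written as
\begin{equation}\label{eq.Fell}
W_{12}X_{13}=X_{23}W_{12}X_{23}^*.
\end{equation}
The norm closure of $\{(\mu\otimes id)(X)\mid\mu\in M_*\}$ is a C$^*$-algebra. For $\nu\in\B(K)_*$ the element $(id\otimes\nu)(X)$ lies in the domain of $S$, and
\begin{equation}\label{eq.S}
S\big((id\otimes\nu)(X)\big)=(id\otimes\nu)(X^*).
\end{equation}
See \cite{Kus} for these two statements.

\begin{defi}
We call $\G$ \emph{unimodular} if $\delta=1$. We call $\G$ \emph{strongly amenable} if $\widehat\G$ is coamenable \cite{BT}, that is, if $|\mu(1)|\le\|\lambda(\mu)\|$ for all $\mu\in M_*$.
\end{defi}

Compact quantum groups have both properties. So does the dual of any locally compact group, because it is cocommutative and ordinary groups are coamenable. If $\G$ is a Kac algebra, then $\delta$ is affiliated with the centre of $M$.

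\subsection{Actions and their standard implementation}

An \emph{action} of $\G$ on a von Neumann algebra $N$ is an injective normal unital $*$-homomorphism $\alpha:N\to M\vt N$ with $(\Delta\otimes id)\alpha=(id\otimes\alpha)\alpha$. In \cite{DMN} the leg $M$ is written on the right. This amounts to reversing the coproduct, which does not affect any of our hypotheses.

\begin{theodefi}[{\cite[Sections 3 and 4]{Vaes}}]\label{theo.Vaes}
Let $\alpha$ be an action of $\G$ on $N$, and let $J_N$ be the modular conjugation on $L^2(N)$. There is a representation $X\in M\vt\B(L^2(N))$ such that
\[
\alpha(x)=X^*(1\otimes x)X\quad(x\in N),\qquad(\widehat J\otimes J_N)X(\widehat J\otimes J_N)=X^*.
\]
We call $X$ the \emph{standard implementation} of $\alpha$. It is the adjoint of the unitary used in \cite{Vaes}.
\end{theodefi}

\section{\textsc{Projective representations of locally compact quantum groups}}

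\subsection{Cleftness and the dimension function}\label{sec.setup}

\begin{defi}
A \emph{projective representation} of $\G$ on $H\neq0$ is an action $\alpha$ of $\G$ on $\B(H)$. It is \emph{cleft} if there is a unitary $Y\in M\vt\B(H)$ with $\alpha(x)=Y^*(1\otimes x)Y$ for all $x\in\B(H)$.
\end{defi}

In the cleft case, $Y_{13}Y_{23}$ and $(\Delta\otimes id)(Y)$ implement the same homomorphism. Hence $Y_{13}Y_{23}=\Omega_{12}(\Delta\otimes id)(Y)$ for a unitary $\Omega\in M\vt M$. Expanding $Y_{14}Y_{24}Y_{34}$ in two ways shows that $\Omega$ is a $2$-cocycle:
\begin{equation}\label{eq.cocycle}
\Omega_{12}(\Delta\otimes id)(\Omega)=\Omega_{23}(id\otimes\Delta)(\Omega).
\end{equation}

Fix a projective representation $\alpha$, an orthonormal basis $(\xi_j)$ of $H$ and the corresponding matrix units $e_{jk}$. Put
\[
\M=M\vt\B(H),\qquad p=\alpha(e_{11}),\qquad q=1\otimes e_{11},
\]
and identify $M$ with $q\M q$. Both $p$ and $q$ have central support $1$. Define
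\[
u_{jk}=\alpha(e_{1j})(1\otimes e_{k1})\in p\M q,\qquad\bu=\sum_{j,k}u_{jk}\otimes e_{jk}.
\]
The matrix unit relations give
\begin{equation}\label{eq.u}
\sum_ku_{jk}u_{lk}^*=\delta_{jl}\,p,\qquad\sum_ju_{jk}^*u_{jm}=\delta_{km}\,q,
\end{equation}
so $\bu\bu^*=p\otimes1$ and $\bu^*\bu=q\otimes1$. Moreover, $u_{jk}^*u_{lm}$ is the $(k,m)$-entry of $\alpha(e_{jl})$. Thus $\alpha(x)=\bu^*(1\otimes x)\bu$ in $q\M q\vt\B(H)$.

\begin{lem}\label{lem.cleft}
The projective representation $\alpha$ is cleft if and only if $p\sim q$ in $\M$.
\end{lem}

\begin{proof}
If $Y$ implements $\alpha$, then $p=Y^*qY$. If $w^*w=p$ and $ww^*=q$, then $(w\otimes1)\bu$ is a unitary in $M\vt\B(H)$ implementing $\alpha$.
\end{proof}

\begin{defi}
The \emph{dimension function} of $\alpha$ assigns to each trace $\omega$ on $M$ the number $d_\alpha(\omega):=\tw(p)\in[0,\infty]$.
\end{defi}

Since $\tw(q)=\omega(1)$, our task is to compare $d_\alpha(\omega)$ with $\omega(1)$. We realise $L^2(\B(H))$ as $H\otimes\overline H$, with modular conjugation $\xi\otimes\overline\eta\mapsto\eta\otimes\overline\xi$. Let $X\in M\vt\B(H)\vt\B(\overline H)$ be the standard implementation of $\alpha$.

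\begin{pro}\label{pro.factor}
There is an element $\bv\in q\M p\vt\B(\overline H)$ with $X=\bv_{13}\bu_{12}$. Its entries $v_{lm}$ in the basis $(\overline{\xi_l})$ satisfy
\begin{equation}\label{eq.v}
\sum_mv_{lm}v_{jm}^*=\delta_{lj}\,q,\qquad\sum_lv_{lm}^*v_{lk}=\delta_{mk}\,p.
\end{equation}
Each $v_{lm}u_{jk}\in M$ lies in the domain of $\tau_{-i/2}$, and
\begin{equation}\label{eq.key}
\tau_{-i/2}(v_{lm}u_{jk})=u_{lm}^*v_{jk}^*.
\end{equation}
\end{pro}

\begin{proof}
Both $X$ and $\bu_{12}$ implement $\alpha$, so $X\bu_{12}^*$ commutes with $1\otimes\B(H)\otimes1$. It is therefore of the form $\bv_{13}$, with $\bv\bv^*=q\otimes1$ and $\bv^*\bv=p\otimes1$. This gives \eqref{eq.v}.

Index the basis $\xi_j\otimes\overline{\xi_l}$ by pairs $A=(j,l)$, and put $A'=(l,j)$. For $A=(j,l)$ and $B=(k,m)$ we have $X_{AB}=v_{lm}u_{jk}$. The second identity in Theorem-Definition \ref{theo.Vaes} reads $R(X_{AB})=X_{B'A'}$, while \eqref{eq.S} reads $S(X_{AB})=(X_{BA})^*$. Hence
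\[
\tau_{-i/2}(X_{AB})=R\big((X_{BA})^*\big)=(X_{A'B'})^*=(v_{jk}u_{lm})^*.\qedhere
\]
\end{proof}

\begin{rem}
The separability of $H$ is no restriction. Let $H$ be arbitrary and let $\phi$ be a faithful normal state on $M$. Each functional $(\phi\otimes\omega_{\xi,\xi})\alpha$ is supported on a separable subspace. By iteration we find a projection $r\ge e_{11}$ with separable range such that $\alpha(r)\ge1\otimes r$. Then $rH\otimes\overline H$ is invariant under the C$^*$-algebra spanned by the slices $(\mu\otimes id)(X)$, so $\alpha(r)=1\otimes r$. Restricting $\alpha$ to $\B(rH)$ changes neither $p$ nor $q$, and Lemma \ref{lem.cleft} holds for any $H$.
\end{rem}

\subsection{Two estimates for the dimension function}\label{sec.estimates}

In this subsection $\G$ is arbitrary. The lower estimate comes from exchanging the two factors of $X$ under the trace.

\begin{theo}\label{theo.lower}
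Let $\omega$ be a trace on $M$ with $d_\alpha(\omega)<\infty$, and let $x\in M_+$ satisfy $\omega(x)<\infty$. Then
\[
\big\|\lambda\big(\omega(x\,\cdot\,)\big)\big\|\le\|x\|\,d_\alpha(\omega).
\]
\end{theo}

\begin{proof}
Put $\mu=\omega(x\,\cdot\,)\in M_*$. In $\M\vt\B(H)\vt\B(\overline H)\vt\B(L^2(\G))$ consider
\[
Z=W_{14}X_{123}=\mathbf w\,\bu_{12},\qquad\text{where }\mathbf w=W_{14}\bv_{13}.
\]
By \eqref{eq.Fell}, $(\mu\otimes id)(Z)$ is unitarily equivalent to $1\otimes\lambda(\mu)$.

The formula $\theta=\tw(p\,\cdot\,p)$ defines a normal positive functional on $\M$ of norm $d_\alpha(\omega)$. Take $\nu\in\B(H)_*$ and $\nu'\in\B(\overline H\otimes L^2(\G))_*$. Let $u'\in p\M q$ be the slice of $\bu$ by $\nu$, and $w'\in q\M p$ the slice of $\mathbf w$ by $\nu'$. Since $x$ has finite trace,
\[
(\mu\otimes\nu\otimes\nu')(Z)=\tw(xw'u')=\tw(u'xw')=(\theta\otimes\nu\otimes\nu')(\bu_{12}\,x_1\,\mathbf w).
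\]
So $(\mu\otimes id)(Z)=(\theta\otimes id)(\bu_{12}\,x_1\,\mathbf w)$. As $\bu$ and $\mathbf w$ are contractions, the right hand side has norm at most $\|x\|\,d_\alpha(\omega)$.
\end{proof}

For the upper estimate we use \eqref{eq.key} to transport a generator of the scaling group from $q\M q$ to $p\M p$.

\begin{theo}\label{theo.upper}
Let $\omega$ be a finite trace on $M$ with support $z$. Let $a$ be a positive non-singular operator affiliated with $zM$ such that $\tau_t(x)=a^{it}xa^{-it}$ for all $x\in zM$ and $t\in\mathbb R$. Then
\[
d_\alpha(\omega)^2\le\omega(a)\,\omega(a^{-1}).
\]
\end{theo}

\begin{proof}
We may assume that $\omega\ne0$ and that $\omega(a)$ and $\omega(a^{-1})$ are finite. The central projection $z$ is fixed by $\tau$. We multiply $\M$, $p$, $q$ and all $u_{jk}$, $v_{lm}$ by $z\otimes1$, keeping the same notation. Then \eqref{eq.u}, \eqref{eq.v} and \eqref{eq.key} remain valid and $\tw$ is faithful. We compute in the $*$-algebra of $\tw$-measurable operators.

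Put $b=a^{1/2}$ and $c=a^{-1/2}$. They lie in $qL^2(\M,\tw)q$, and $bc=cb=q$. For $x$ in the domain of $\tau_{-i/2}$ we have $\tau_{-i/2}(x)=bxc$. Indeed, this holds after compression by $1_{[1/n,n]}(a)$, and these projections tend to $q$ in measure. Thus \eqref{eq.key} gives
\begin{equation}\label{eq.bc}
b\,v_{lm}u_{jk}=u_{lm}^*v_{jk}^*\,b,\qquad v_{lm}u_{jk}\,c=c\,u_{lm}^*v_{jk}^*.
\end{equation}

For finite families $\eta_k\in L^2(\M,\tw)$ and $y_k\in\M$, multiplying a row by a column gives
\begin{align*}
\Big\|\sum_k\eta_ky_k\Big\|_2^2&\le\Big\|\sum_ky_k^*y_k\Big\|\sum_k\|\eta_k\|_2^2,\\
\Big\|\sum_ky_k\eta_k\Big\|_2^2&\le\Big\|\sum_ky_ky_k^*\Big\|\sum_k\|\eta_k\|_2^2.
\end{align*}
By \eqref{eq.u} and \eqref{eq.v} we have $\sum_k\|v_{1k}^*b\|_2^2=\omega(a)$ and $\sum_l\|cu_{l1}^*\|_2^2=\omega(a^{-1})$, while $\sum_ku_{1k}u_{1k}^*=\sum_lv_{l1}^*v_{l1}=p$. Therefore the series
\[
b'=\sum_k(v_{1k}^*b)\,u_{1k}^*,\qquad c'=\sum_lv_{l1}^*\,(c\,u_{l1}^*)
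\]
converge in $L^2(\M,\tw)$, with $\|b'\|_2^2\le\omega(a)$ and $\|c'\|_2^2\le\omega(a^{-1})$. By \eqref{eq.bc},
\[
u_{lm}^*b'=\sum_kb\,v_{lm}u_{1k}u_{1k}^*=b\,v_{lm},\qquad c'v_{jk}^*=\sum_lv_{l1}^*v_{l1}u_{jk}\,c=u_{jk}\,c.
\]
Multiplying these identities and using \eqref{eq.bc} once more, we get
\begin{equation}\label{eq.inverse}
u_{lm}^*\,b'c'\,v_{jk}^*=b\,v_{lm}u_{jk}\,c=u_{lm}^*v_{jk}^*.
\end{equation}

Put $r_n=\sum_{m\le n}u_{1m}u_{1m}^*$ and $s_n=\sum_{j\le n}v_{j1}^*v_{j1}$. Both sequences increase to $p$, and \eqref{eq.inverse} gives $r_nb'c's_{n'}=r_ns_{n'}$ for all $n,n'$. Hence
\[
\tw(r_n^{1/2}s_{n'}r_n^{1/2})=\tw(r_nb'c's_{n'})\le\|b'\|_2\|c'\|_2.
\]
Letting first $n'$ and then $n$ tend to infinity yields $\tw(p)\le\|b'\|_2\|c'\|_2$.
\end{proof}

\subsection{Finite traces and the scaling group}\label{sec.traces}

We now look for an operator $a$ as in Theorem \ref{theo.upper}. Call $y\in\widehat M$ \emph{cocommutative} if $\widehat\Delta(y)$ is invariant under the flip. These elements form a von Neumann subalgebra of $\widehat M$. If $\mu\in M_*$ is tracial, then $\lambda(\mu)$ is cocommutative, since $\widehat\Delta(\lambda(\mu))=(\mu\otimes id\otimes id)(W_{13}W_{12})$.

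\begin{lem}\label{lem.cocomm}
If there is a cocommutative $y\in\widehat M_+$ with $0<\widehat\varphi(y)<\infty$, then $\widehat\G$ is unimodular and $\sigma_t=\tau_t=\Ad(\delta^{-it/2})$ for all $t\in\mathbb R$.
\end{lem}

\begin{proof}
For $\xi\in D(\widehat\delta^{1/2})$, (Q5) for $\widehat\G$ and left invariance give
\[
\widehat\varphi(y)\|\widehat\delta^{1/2}\xi\|^2=\widehat\varphi\big((id\otimes\omega_{\xi,\xi})\widehat\Delta(y)\big)=\widehat\varphi\big((\omega_{\xi,\xi}\otimes id)\widehat\Delta(y)\big)=\widehat\varphi(y)\|\xi\|^2.
\]
So $\widehat\delta=1$. The rest is a standard consequence, cf.\ \cite[Lemma 6.2]{Kra}. By (Q4) for $\widehat\G$ and biduality we have $\sigma=\tau$. Then (Q2) gives $\tau_{-t}=\Ad(\delta^{it})\circ\tau_t$, that is, $\tau_t=\Ad(\delta^{-it/2})$.
\end{proof}

To find such an element we pass to the crossed product by the modular group, where weights become traces. This device is familiar from the theory of KMS weights \cite{KiKu}.

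\begin{lem}\label{lem.core}
Let $\phi$ be a normal semifinite faithful weight on a von Neumann algebra $N$, and let $C\subseteq N$ be a unital von Neumann subalgebra which is invariant under $\sigma^\phi$. Assume that some non-zero $c\in C$ is a norm limit of elements $x\in N$ with $\phi(x^*x)<\infty$. Then there is $y\in C_+$ with $0<\phi(y)<\infty$.
\end{lem}

\begin{proof}
Consider $\widetilde C=C\rtimes_{\sigma^\phi}\mathbb R\subseteq\widetilde N=N\rtimes_{\sigma^\phi}\mathbb R$, with canonical unitaries $D^{it}\in\widetilde C$. Integration over the dual action defines a faithful operator valued weight $T$ from $\widetilde N$ to $N$, which maps $\widetilde C_+$ into the extended positive part of $C$. The dual weight $\widetilde\phi=\phi\circ T$ has modular group $\Ad(D^{it})$, and $\mathrm{tr}=\widetilde\phi(D^{-1}\,\cdot\,)$ is a faithful trace \cite[Chapters X and XII]{Tak}.

Let $k=1_{[1/n,n]}(D)\in\widetilde C$, with $n$ so large that $kck\ne0$. Then $k$ lies in the centraliser of $\widetilde\phi$, and $T(k)=\kappa1$ for a finite scalar $\kappa$. On $(k\widetilde Nk)_+$ we have $n^{-1}\mathrm{tr}\le\widetilde\phi\le n\,\mathrm{tr}$. For $x\in N$ it follows that
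\[
\mathrm{tr}(kx^*kxk)\le n\,\widetilde\phi(x^*kx)=n\kappa\,\phi(x^*x).
\]
Choose $\varepsilon>0$ such that $r=1_{[\varepsilon,\infty)}(|kck|)\ne0$. This projection lies in $\widetilde C$, and $r\le k$. Choose $x\in N$ with $\phi(x^*x)<\infty$ and $\|x-c\|<\varepsilon/2$. Then $r(kx^*kxk)r\ge\varepsilon^2r/4$, so $\mathrm{tr}(r)<\infty$. Hence $\phi(T(r))=\widetilde\phi(r)<\infty$. As $T(r)\ne0$, there is a non-zero $y\in C_+$ with $y\le T(r)$, and this $y$ has the required property.
\end{proof}

Let $f$ be the largest finite central projection of $M$.

\begin{pro}\label{pro.Kac}
Assume that $f\ne0$ and that $f\delta^{it}$ is central for all $t\in\mathbb R$. Then $\widehat\G$ is unimodular, and $\sigma$ and $\tau$ are trivial on $fM$.
\end{pro}

\begin{proof}
Let $\mathcal T\subseteq M_*$ be the space of tracial functionals. It is non-zero, and its elements are supported on $f$. By the assumption on $\delta$, if $\mu\in\mathcal T$ then $\mu(\delta^{-it}\tau_{-t}(\,\cdot\,))\in\mathcal T$. By (Q4), the unital von Neumann algebra $C$ generated by $\lambda(\mathcal T)$ is therefore invariant under $\widehat\sigma$. By (Q1) and (Q3), any $\lambda(\mu)$ with $0\ne\mu\in\mathcal T$ can serve as $c$ in Lemma \ref{lem.core}. So there is $y\in C_+$ with $0<\widehat\varphi(y)<\infty$. All elements of $C$ are cocommutative, so Lemma \ref{lem.cocomm} applies. Finally, $\Ad(\delta^{-it/2})$ is trivial on $fM$.
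\end{proof}

\begin{cor}\label{cor.dichotomy}
If $\G$ is unimodular, then its Haar weight is a trace or $L^\infty(\G)$ is properly infinite. In particular, $L^\infty(\G)$ is properly infinite for every compact quantum group which is not of Kac type.
\end{cor}

\begin{proof}
If $f\ne0$, the preceding proof gives $\sigma_t=\Ad(\delta^{-it/2})=id$ on all of $M$.
\end{proof}

\subsection{Automatic cleftness}\label{sec.main}

We can now combine the two estimates.

\begin{theo}\label{theo.main}
Let $\G$ be a locally compact quantum group, $\alpha$ a projective representation of $\G$ on $H$, and $e\in\B(H)$ a minimal projection.
\begin{enumerate}[i)]
\item If $\G$ is strongly amenable, then $1\otimes e\precsim\alpha(e)$.
\item If $f\delta^{it}$ is central for all $t\in\mathbb R$, then $\alpha(e)\precsim1\otimes e$.
\end{enumerate}
In particular, all projective representations of a strongly amenable $\G$ are cleft provided that $\G$ is unimodular, or $\G$ is a Kac algebra, or $L^\infty(\G)$ is properly infinite.
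\end{theo}

\begin{proof}
Take $e=e_{11}$.

i) Let $\omega$ be a trace on $M$ with $d_\alpha(\omega)<\infty$. If $0\le x\le1$ and $\omega(x)<\infty$, strong amenability and Theorem \ref{theo.lower} give
\[
\omega(x)\le\big\|\lambda\big(\omega(x\,\cdot\,)\big)\big\|\le d_\alpha(\omega).
\]
By semifiniteness, $\tw(q)=\omega(1)\le\tw(p)$. Lemma \ref{lem.compare} gives $q\precsim p$.

ii) Let $\omega\ne0$ be a trace on $M$ with $\tw(q)=\omega(1)<\infty$. Its support $z$ lies under $f$, so $\tau$ is trivial on $zM$ by Proposition \ref{pro.Kac}. Theorem \ref{theo.upper} with $a=z$ gives $\tw(p)\le\tw(q)$. Lemma \ref{lem.compare} gives $p\precsim q$.

In each of the last three cases the hypothesis of ii) holds. Together with i) this gives $p\sim q$, and Lemma \ref{lem.cleft} applies.
\end{proof}

For compact $\G$ this is \cite[Theorem 3.1.15]{DMN}, which has not been used in the proof.

\subsection{Example: discrete quantum groups}\label{sec.example}

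We check that neither hypothesis of Theorem \ref{theo.main} can be omitted, and that both estimates are sharp.

Let $\mathbb K$ and $\mathbb K'$ be monoidally equivalent compact quantum groups, with corresponding irreducible representation spaces $H_x$ and $H'_x$. Represent their link algebra on a Hilbert space $H$. By \cite[Theorem 3.9]{BRV} we obtain unitaries $U^x\in\B(H_x,H'_x)\otimes\B(H)$ compatible with tensor products. Then
\[
\alpha(y)=\big((U^x)^*(1\otimes y)U^x\big)_x
\]
is a projective representation of the discrete dual $\widehat{\mathbb K}$. For the usual trace $\Tr_x$ of the block $\B(H_x)$ we have $d_\alpha(\Tr_x)=\dim H'_x$.

Let $N\ge3$ and let $s\in(-1,0)$ satisfy $s+s^{-1}=-N$. Then $O_N^+$ and $SU_s(2)$ are monoidally equivalent \cite{BRV}. Let $x$ be the fundamental representation.
\begin{enumerate}[i)]
\item The dual of $O_N^+$ is unimodular, and $d_\alpha(\Tr_x)=2<N=\Tr_x(1)$. So $1\otimes e\not\precsim\alpha(e)$. Here $\|\lambda(\Tr_x)\|=2$ by \cite{Ban}, so Theorem \ref{theo.lower} is sharp.
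\item The dual of $SU_s(2)$ is strongly amenable, and $d_\alpha(\Tr_x)=N>2=\Tr_x(1)$. So $\alpha(e)\not\precsim1\otimes e$. On $\B(H_x)$ the scaling group is generated by a matrix $a$ with eigenvalues $|s|^{\pm1}$. Thus $\Tr_x(a)=\Tr_x(a^{-1})=N$, and Theorem \ref{theo.upper} is sharp.
\end{enumerate}

\section{\textsc{Cleftness without amenability}}\label{sec.nonamen}

\subsection{The reflected quantum group}

We keep the notation of Section \ref{sec.setup}. The roles of $p$ and $q$ can be exchanged by means of a construction of De Commer. Put
\[
P=p\M p,\qquad Q=\begin{pmatrix}p\M p&p\M q\\ q\M p&q\M q\end{pmatrix}.
\]
The $u_{jk}$ generate $p\M q$ as a right W$^*$-module over $M$. The identity $(\Delta\otimes id)\alpha=(id\otimes\alpha)\alpha$ says that $u_{jk}\mapsto\sum_ru_{jr}\otimes u_{rk}$ intertwines the inner products along $\Delta$. This leads to the following statement.

\begin{theodefi}[{\cite[Section 3 and Theorem 0.7]{DC2}}]
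The coproduct of $M$ extends to a coassociative normal $*$-homomorphism $\Delta:Q\to Q\vt Q$ with $\Delta(1_P)=1_P\otimes1_P$ and $(\Delta\otimes id)(\bu)=\bu_{13}\bu_{23}$. The pair $(P,\Delta|_P)$ is a locally compact quantum group, called the \emph{reflected quantum group} $\G_\alpha$.
\end{theodefi}

\begin{lem}\label{lem.swap}
The formula $\alpha'(y)=\bv^*(1\otimes y)\bv$ defines a projective representation of $\G_\alpha$ on $\overline H$. It is cleft if and only if $p\sim q$. For every trace $\theta$ on $\M$ we have $d_{\alpha'}(\theta|_P)=\theta(q)$.
\end{lem}

\begin{proof}
Since $X=\bv_{13}\bu_{12}$ is a representation and $(\Delta\otimes id)(\bu)=\bu_{13}\bu_{23}$, we have $(\Delta\otimes id)(\bv)=\bv_{13}\bv_{23}$. So $\alpha'$ is an action of $\G_\alpha$. If $\overline e\in\B(\overline H)$ is a minimal projection, the partial isometry $(1\otimes\overline e)\bv$ shows that $\alpha'(\overline e)\sim q\otimes\overline e$ in $\M\vt\B(\overline H)$. The remaining claims follow from this and Lemma \ref{lem.cleft}.
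\end{proof}

\subsection{Factors, type I algebras and compact open subgroups}

A non-zero central projection $z\in M$ is \emph{group-like} if $\Delta(z)(1\otimes z)=z\otimes z$. An \emph{open subgroup} $\mathbb K$ of $\G$ is given by such a projection, with $L^\infty(\mathbb K)=zM$ and coproduct $(z\otimes z)\Delta(\,\cdot\,)$; see \cite{KKS}.

\begin{lem}\label{lem.open}
If $z\in M$ is a group-like central projection and $zM$ is properly infinite, then $M$ is properly infinite.
\end{lem}

\begin{proof}
Suppose that $\omega_0$ is a normal tracial state on $M$. Put
\[
\omega=\int_{\mathbb R}e^{-t^2}\omega_0\circ\tau_t\,dt,\qquad\omega^\sharp=\int_{\mathbb R}e^{-(t+i/2)^2}\omega_0\circ\tau_t\circ R\,dt.
\]
These functionals are tracial and $\omega\ne0$. Moreover, $\omega^\sharp$ extends $\omega\circ S$, so $\lambda(\omega^\sharp)=\lambda(\omega)^*$ by \eqref{eq.S}. Let $y=\lambda(\omega)\ne0$ and $\mu=(\omega^\sharp\otimes\omega)\Delta$. Then $\lambda(\mu)=y^*y$, and $\mu$ vanishes on $zM$ because it is tracial. We have
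\[
(1\otimes z)W(1\otimes z)=W\Delta(z)(1\otimes z)=W(z\otimes z).
\]
Applying $\mu\otimes id$ gives $zy^*yz=0$, so $yz=0$.

A standard argument now shows that $y=0$. Choose $x\in(zM)_+$ with $0<\varphi(x)<\infty$. Conjugating $yx\otimes1=0$ by $V$ gives $(y\otimes1)\Delta(x)=0$. For $\xi\in L^2(\G)$ and $\eta=y^*\xi$, left invariance yields
\[
\varphi(x)\|\eta\|^2=\varphi\big((\omega_{\eta,\eta}\otimes id)\Delta(x)\big)=0.
\]
So $y=0$, a contradiction.
\end{proof}

\begin{theo}\label{theo.nonamen}
All projective representations of a locally compact quantum group $\G$ are cleft in each of the following cases:
\begin{enumerate}[i)]
\item $L^\infty(\G)$ is a factor;
\item $L^\infty(\G)$ is properly infinite and has no summand of type II;
\item $\G$ has a compact open subgroup which is not of Kac type.
\end{enumerate}
\end{theo}

\begin{proof}
If $M$ and $P$ are both properly infinite, then $p\sim1\sim q$ and $\alpha$ is cleft. We use this in all three cases.

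i) Here $M$ and $P$ are factors, so it remains to treat the case where one of them is finite. By a theorem of P. Fima \cite[Section 3]{Fima}, a locally compact quantum group whose von Neumann algebra is a finite factor is compact. Hence Theorem \ref{theo.main} applies to $\alpha$ or to $\alpha'$. In both cases $p\sim q$, by Lemmas \ref{lem.cleft} and \ref{lem.swap}.

ii) The algebra $P$ has no summand of type II either. Suppose that it is not properly infinite. Then it has a non-zero summand $zP\cong L^\infty(Y;M_n(\mathbb C))$. Let $\omega$ be a normal tracial state on $P$ with support $z$. On $zP$ the left Haar weight $\varphi_P$ of $\G_\alpha$ has the form $\omega(h\,\cdot\,)$. Both $h$ and $z\delta_P$ are measurable functions on $Y$ with values in the positive invertible matrices. After shrinking $z$ and renormalising $\omega$, we may assume that $h^{-1}$ and $z\delta_P^{\pm1}$ are bounded. Then
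\[
|\omega(x^*)|^2\le\omega(x^*x)\le\|h^{-1}\|\,\varphi_P(x^*x),\qquad x\in P.
\]
By (Q3) for $\G_\alpha$, the non-zero cocommutative element $\lambda(\omega)^*\lambda(\omega)$ has finite Haar weight. By Lemma \ref{lem.cocomm}, the scaling group of $\G_\alpha$ is $\Ad(\delta_P^{-it/2})$. Theorem \ref{theo.upper}, applied to $\alpha'$ with $a=z\delta_P^{-1/2}$, gives $d_{\alpha'}(\omega)<\infty$.

Let $\theta$ be the trace on $\M$ extending $\omega$. Then $\theta(q)<\infty$ by Lemma \ref{lem.swap}, and $\theta(q)>0$ since $q$ has central support $1$. This is impossible, as $q$ is properly infinite. So $P$ is properly infinite.

iii) Let $z$ be the group-like projection of the subgroup $\mathbb K$. By Corollary \ref{cor.dichotomy}, $zM$ is properly infinite. By Lemma \ref{lem.open}, so is $M$.

The map $x\mapsto(z\otimes1)\alpha(x)$ is a projective representation of $\mathbb K$, and it is cleft by Theorem \ref{theo.main}. Hence the central projection $z'=(z\otimes1)p$ of $P$ is equivalent to $(z\otimes1)q$, so $z'P$ is properly infinite. For $w\in p\M q$ we have $z'w=wz$, and therefore
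\[
\Delta(z')(1_P\otimes z')\Delta(w)=\Delta(w)\Delta(z)(1_M\otimes z)=\Delta(w)(z\otimes z)=(z'\otimes z')\Delta(w).
\]
Take $w=u_{1k}$, multiply on the right by $\Delta(u_{1k})^*$ and sum over $k$. By \eqref{eq.u}, this shows that $z'$ is group-like. Lemma \ref{lem.open} for $\G_\alpha$ now shows that $P$ is properly infinite.
\end{proof}

Case iii) covers the Drinfeld double of any compact quantum group $\mathbb K$ which is not of Kac type, since the double contains $\mathbb K$ as an open subgroup.

\begin{rem}
We do not know whether all projective representations are cleft whenever $L^\infty(\G)$ is properly infinite. By Theorems \ref{theo.main} and \ref{theo.nonamen}, a counterexample would have a summand of type II$_\infty$ and would not be strongly amenable.
\end{rem}

\section{\textsc{Application: Galois objects for locally compact groups}}\label{sec.Galois}

\subsection{Galois objects and dual cocycles}

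Let $G$ be a second countable locally compact group, with left and right regular representations $\lambda_g$ and $\rho_g$. Take $\G=\widehat G$, so that $M=W^*(G)$ and $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. The unitary $W\in W^*(G)\vt L^\infty(G)$ is the function $h\mapsto\lambda_h^{-1}$. We recall some material from \cite[Section 2]{BGNT}.

A \emph{$G$-Galois object} is an ergodic integrable action $\beta$ of $G$ on a von Neumann algebra $N$ such that $N\rtimes G$ is a factor. Let $U_g$ be the canonical implementation of $\beta_g$ on $L^2(N)$. The covariant pair $(id,U)$ then identifies $N\rtimes G$ with $\B(L^2(N))$ \cite[Proposition 2.1 and its proof]{BGNT}. Separability is automatic here: ergodicity and the separability of $G$ make $N$, and hence $N\rtimes G$, $\sigma$-finite.

A \emph{dual unitary $2$-cocycle} is a unitary $\Omega\in W^*(G)\vt W^*(G)$ satisfying \eqref{eq.cocycle}. The slices $(\mu\otimes id)(W\Omega^*)$ generate a von Neumann algebra $W^*(\widehat G;\Omega)$, which is a Galois object for the action $\Ad\,\rho$. Two cocycles give isomorphic Galois objects if and only if they are cohomologous \cite[Proposition 2.7]{BGNT}. The set of cohomology classes is denoted by $H^2(\widehat G;\mathbb T)$.

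\subsection{The classification}

\begin{theo}\label{theo.Galois}
For every second countable locally compact group $G$, the map $[\Omega]\mapsto(W^*(\widehat G;\Omega),\Ad\,\rho)$ is a bijection from $H^2(\widehat G;\mathbb T)$ onto the set of isomorphism classes of $G$-Galois objects.
\end{theo}

\begin{proof}
Only surjectivity needs a proof. Let $(N,\beta)$ be a Galois object. The modular conjugation of $N$ commutes with every $U_g$, so $\B(L^2(N))$ is also the crossed product of $N'$ by $\Ad\,U$. The dual coaction is a projective representation $\alpha$ of $\widehat G$ on $L^2(N)$, with
\[
\alpha(x')=1\otimes x'\quad(x'\in N'),\qquad\alpha(U_g)=\lambda_g\otimes U_g.
\]
Since $\widehat G$ is unimodular and strongly amenable, Theorem \ref{theo.main} gives a unitary $Z\in W^*(G)\vt\B(L^2(N))$ with $\alpha(x)=Z(1\otimes x)Z^*$. The two formulas above become
\begin{equation}\label{eq.Z}
Z\in W^*(G)\vt N,\qquad(id\otimes\beta_g)(Z)=(\lambda_g^{-1}\otimes1)Z.
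\end{equation}

What remains is the usual reconstruction argument, cf.\ \cite{Was} and \cite[Section 1]{VV}. By \eqref{eq.Z}, the unitary $(\Delta\otimes id)(Z)^*Z_{13}Z_{23}$ is invariant under $id\otimes id\otimes\beta$. By ergodicity,
\[
Z_{13}Z_{23}=(\Delta\otimes id)(Z)\,\Omega_{12}^*
\]
for a unitary $\Omega\in W^*(G)\vt W^*(G)$. Expanding $Z_{14}Z_{24}Z_{34}$ in two ways gives \eqref{eq.cocycle}.

For $x\in N$, let $\widetilde\beta(x)\in L^\infty(G)\vt N$ be the function $h\mapsto\beta_h(x)$. It is fixed by $\Ad\,\lambda_g\otimes\beta_g$. By \eqref{eq.Z}, $Z^*\widetilde\beta(x)Z$ is then fixed by $id\otimes\beta_g$. So there is an injective normal $*$-homomorphism $\pi:N\to\B(L^2(G))$ with
\[
Z^*\widetilde\beta(x)Z=\pi(x)\otimes1.
\]
We have $\widetilde\beta\circ\beta_g=(\Ad\,\rho_g\otimes id)\circ\widetilde\beta$, and $\rho_g\otimes1$ commutes with $Z$. Hence $\pi\circ\beta_g=\Ad\,\rho_g\circ\pi$. Next, \eqref{eq.Z} says that $(id\otimes\widetilde\beta)(Z)=W_{12}Z_{13}$. Since $(\Delta\otimes id)(Z)=W_{12}^*Z_{23}W_{12}$, we find
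\[
(id\otimes\pi)(Z)\otimes1=Z_{23}^*W_{12}Z_{13}Z_{23}=(W\Omega^*)\otimes1.
\]

Let $N_0\subseteq N$ be the von Neumann algebra generated by the slices $(\mu\otimes id)(Z)$. We have just shown that $\pi(N_0)=W^*(\widehat G;\Omega)$. For $x\in N$,
\[
\widetilde\beta(x)=Z(\pi(x)\otimes1)Z^*\in\B(L^2(G))\vt N_0.
\]
Thus $\int k(h)\beta_h(x)\,dh\in N_0$ for every $k\in L^1(G)$. Letting $k$ run through an approximate identity gives $x\in N_0$. So $N=N_0$, and $\pi$ is the required isomorphism.
\end{proof}

Let $H^2_{\mathrm I}(\widehat G;\mathbb T)$ consist of the classes $[\Omega]$ for which $W^*(\widehat G;\Omega)$ is a type I factor. Let $H^2_{\mathrm I}(G;\mathbb T)$ consist of the classes of Borel $2$-cocycles on $G$ whose twisted group von Neumann algebra is a type I factor. In \cite[Corollary 2.8]{BGNT} the first set is embedded into the second, by taking the cocycle of the projective representation of $G$ on $W^*(\widehat G;\Omega)$. The question asked there is whether this embedding is onto.

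\begin{cor}
For every second countable locally compact group $G$, the embedding $H^2_{\mathrm I}(\widehat G;\mathbb T)\to H^2_{\mathrm I}(G;\mathbb T)$ is a bijection.
\end{cor}

\begin{proof}
By \cite[Theorem 2.4]{BGNT}, every class in $H^2_{\mathrm I}(G;\mathbb T)$ is the class of a projective representation $\pi$ such that $(\B(H),\Ad\,\pi)$ is a Galois object. By Theorem \ref{theo.Galois}, this Galois object is isomorphic to some $W^*(\widehat G;\Omega)$.
\end{proof}

\end{document}
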